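\documentclass[iop,apj,tighten]{emulateapj}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\shorttitle{On the apparent lead of lensed gravitational waves}

\begin{document}

\title{On how far lensed gravitational waves can appear to lead light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lensed gravitational waves cannot reach an observer before the light emitted with them, yet their crests and envelopes can appear ahead of it.
We determine how large this apparent lead can be.
For any thin lens with non-negative density, we prove that the response to a step, which vanishes before the first light, never falls below its unlensed value afterwards.
If the lens has mass $M$, the lead accumulated in a time $t$ is at most $2GM(1+\ln\Lambda)$, where $\Lambda\ge1$ solves $\Lambda-1-\ln\Lambda=t/2GM$.
A uniform disc of critical density attains this bound at all times.
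We also bound the phase advance of a monochromatic wave, uniformly in the lens profile and sharply at low frequency.
For lenses of arbitrary thickness, we derive a lower bound on the Green function without the paraxial or Born approximation.
It shows that every waveform begins exactly when the first light arrives.
\end{abstract}

\keywords{gravitational waves -- gravitational lensing}

\maketitle

\section{Introduction}
Matter between a source and an observer deflects, delays and focuses gravitational waves (GWs).
Because detectors record the waveform itself, the lensing of GWs can reveal objects that are hard to study with light \citep{Nakamura1999, Takahashi2003}.
For a lens of mass $M$ and a wave of frequency $f=\omega/2\pi$, the character of the lensing is set by
\be
w=4GM\omega\simeq1.2\left(\frac{M}{10^4M_\odot}\right)\left(\frac{f}{\rm Hz}\right).
\ee
When $w\lesssim1$ the GWs are diffracted, while light from the same source still follows rays.

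\citet{Takahashi2017} found that in this regime the phase of the GWs runs ahead of the first optical image.
\citet{Suyama2020} showed that nothing is thereby transmitted faster than light: for any thin lens, the waveform vanishes until the first light arrives.
\citet{Tanaka2023} extended this result to thick lenses with the paraxial path integral, and deduced a Kramers--Kronig relation and a sum rule.
\citet{Ezquiaga2020} pointed out that the sharp front of a GW travels with light, and showed for a point mass that crests and envelopes nevertheless appear early.
More recently, \citet{Braga2026} gave the time-domain signal for a point mass without the paraxial approximation, and \citet{Tanaka2026} expanded the amplification factor of general profiles at low frequency in the Born approximation.

The general arrival-time theorems in these works describe the waveform only before the first light, where it is zero.
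The apparent lead belongs to later times, and its size has been found for particular lenses or in perturbation theory.
It matters whenever GW and electromagnetic signals are compared to test the speed of gravity, and the lens profile is then usually unknown.
A bound that holds for all lenses is therefore desirable.

In this paper, we obtain such bounds by adding one ingredient to causality, namely that the density of the lens is non-negative.
In the first part of the next section, we treat a three-dimensional lens and bound the strength of the wave from below.
In the second part, we derive our main result, a pair of optimal bounds on the thin-lens waveform that hold at all times and reduce to the theorem of \citet{Suyama2020} before the first light.
In the third part, we bound the phase advance.
Section~\ref{sec:example} presents lenses that attain the bounds.
As in the works above, the lens is static, and polarization and cosmic expansion are neglected.
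We set $c=1$.

\section{Propagation of the lensed GWs}
\subsection{Arrival time of the lensed GWs}\label{sec:thick}
We show in this subsection that the GWs arrive neither earlier nor later than the first light, and we bound their amplitude.
In the weak field of a lens with Newtonian potential $U$, a point source at the origin produces a wave $\phi$ obeying \citep{Nakamura1999}
\be
\left(n^2\partial_t^2-\nabla^2\right)\phi=4\pi S(t)\,\delta(\vec r),\qquad n^2=1-4U. \label{wave}
\ee
No further approximation is made in this subsection.
We take the density $\rho\ge0$ to be smooth and confined to a bounded region of any shape.
Then $n$ is smooth and bounded, and
\be
n\ge1,\qquad \nabla^2n^2=-16\pi G\rho\le0. \label{super}
\ee
Let the observer be at $\vec r_O$, at a distance $D=|\vec r_O|>0$.
Light follows the characteristics of Eq.~(\ref{wave}), so its shortest travel time is $t_1=\min\int n\,dl$, the minimum being over paths from the source to the observer.

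The observed wave is the convolution $\phi={\cal G}*S$, where ${\cal G}(t)$ is the retarded Green function at $\vec r_O$.
It is a tempered distribution, and it vanishes for $t<t_1$ by the domain-of-dependence theorem \citep{Friedlander1975}.
We will prove that its Laplace transform $g(s)=\int{\cal G}(t)e^{-st}dt$ satisfies
\be
\frac{e^{-st_1}}{t_1}\le g(s)\le\frac{e^{-sD}}{D}\qquad\mbox{for all } s>0. \label{thick}
\ee

The function $g$ is the value at $\vec r_O$ of the decaying solution of $(-\nabla^2+s^2n^2)g=4\pi\delta(\vec r)$.
The Feynman--Kac formula \citep{Simon1979} gives
\begin{align}
g&=\int_0^\infty\frac{4\pi\,d\sigma}{(4\pi\sigma)^{3/2}}\,K(\sigma), \label{FK}\\
K&=e^{-D^2/4\sigma}\,\mathbb{E}\exp\left[-\sigma s^2\!\int_0^1\! n^2\big(\lambda\vec r_O+\sqrt\sigma\,\vec\xi\,\big)d\lambda\right]. \nonumber
\end{align}
Here $\mathbb{E}$ is the average over Brownian bridges $\vec\xi(\lambda)$ with $\vec\xi(0)=\vec\xi(1)=0$ and weight $\exp(-\frac14\int|\vec\xi\,'|^2d\lambda)$.
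We will use the elementary integral
\be
\int_0^\infty\frac{4\pi\,d\sigma}{(4\pi\sigma)^{3/2}}\,e^{-\ell^2/4\sigma-k^2\sigma}=\frac{e^{-k\ell}}{\ell}. \label{yukawa}
\ee
Together with $n\ge1$, it gives the upper bound in Eq.~(\ref{thick}).

For the lower bound, let $\vec X(\lambda)$, $0\le\lambda\le1$, be a fastest ray, parametrized so that $|\vec X'|$ is proportional to $n(\vec X)$.
Define
\be
\ell^2=\int_0^1|\vec X'|^2d\lambda,\qquad N^2=\int_0^1n^2(\vec X)\,d\lambda .
\ee
Our parametrization gives $\ell N=t_1$, and $N\ge1$ then gives $\ell\le t_1$.
Moving the center of the Gaussian measure from the straight line to the ray (the Cameron--Martin formula), we obtain
\begin{align}
K=e^{-\ell^2/4\sigma}\,\mathbb{E}\exp\bigg[&-\frac{1}{2\sqrt\sigma}\int_0^1\vec X'\cdot d\vec\xi \nonumber\\
&-\sigma s^2\int_0^1n^2\big(\vec X+\sqrt\sigma\,\vec\xi\,\big)d\lambda\bigg].
\end{align}
We now apply Jensen's inequality, $\mathbb{E}\,e^{Y}\ge e^{\mathbb{E}Y}$.
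The first term in the exponent has zero mean.
In the second, $\vec\xi(\lambda)$ is isotropically distributed, and by Eq.~(\ref{super}) the average of $n^2$ over a sphere does not exceed its value at the center.
Hence
\be
K\ge\exp\left(-\frac{\ell^2}{4\sigma}-\sigma s^2N^2\right). \label{heat}
\ee
Equations (\ref{FK}) and (\ref{yukawa}) yield $g\ge e^{-st_1}/\ell\ge e^{-st_1}/t_1$, which completes the proof.
The step leading to Eq.~(\ref{heat}) is the variational method of \citet{Feynman1955}, and heat-kernel bounds of this type were obtained by \citet{Li1986}.

If ${\cal G}$ vanished for $t<t_2$ with some $t_2>t_1$, then $g(s)$ would be at most a power of $s$ times $e^{-st_2}$ at large $s$.
This contradicts Eq.~(\ref{thick}), so the support of ${\cal G}$ begins at $t_1$.
For two nonzero distributions on the line with supports bounded below, the left endpoints of the supports add under convolution (the Titchmarsh--Lions theorem; see Theorem 4.3.3 of \citealt{Hormander1983}).
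Therefore, if the emission begins at $t=0$, the observed wave begins exactly at $t_1$.
This holds for every waveform, however smoothly it is turned on, and also for an observer on a caustic.

The equality of the arrival times could also be inferred from the asymptotic decay rate of $g$ \citep{Varadhan1967}.
Equation (\ref{thick}) is stronger, because it controls the amplitude at every $s$.
A source $S=e^{st}$ is observed as $g(s)e^{st}$.
Relative to the wave $e^{s(t-t_1)}/D$ that would accompany the first light, it is amplified by at least $D/t_1$, and it appears early by at most the full delay $t_1-D$.
The factor $D/t_1$ is extremely close to unity for astrophysical lenses.

\subsection{Lensed waveform}\label{sec:thin}
In this subsection, we specialize to a thin lens and bound the waveform at each instant.
Let $D_L$, $D_S$ and $D_{LS}$ be the observer--lens, observer--source and lens--source distances.
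We measure time in units of $4GM$ and angles in units of the Einstein angle $(4GMD_{LS}/D_LD_S)^{1/2}$.
The origin of the lens-plane coordinate $\vec x$ is placed at the unlensed position of the source, and $x=|\vec x|$.
The time delay is
\be
T(\vec x)=\frac{x^2}{2}-\psi(\vec x),\qquad\nabla^2\psi=2\kappa\ge0,
\ee
where the convergence $\kappa$ may include point masses.
We assume that $\psi\le c_1x^2/2+c_2$ for some constants $c_1<1$ and $c_2$.
Then $T$ attains its minimum $T_1$, which is the delay of the first light.

This class includes lenses of infinite mass, such as isothermal and Navarro--Frenk--White halos, for which $M$ is only a unit.
By a \emph{lens of mass $M$} we mean one with
\be
\psi(\vec x)=\int\ln|\vec x-\vec z|\,dm(\vec z),\qquad\int dm=1, \label{finite}
\ee
where $dm\ge0$ has bounded support.
The size and position of the support will not enter any bound.

With the phase referred to the first light, the amplification factor is \citep{Schneider1992}
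\be
F(w)=\frac{w}{2\pi i}\int d^2x\,e^{iw[T(\vec x)-T_1]}\qquad({\rm Im}\,w>0). \label{F}
\ee
Following \citet{Ulmer1995} and \citet{Nakamura1999}, we express it through the area inside the contours of $T$.
Define
\be
a(\tau)=\frac{1}{2\pi}{\rm Area}\{T-T_1\le\tau\},\qquad b(\tau)=a(\tau)-\tau\,\Theta(\tau),
\ee
where $\Theta$ is the step function.
Equation (\ref{F}) becomes the Stieltjes integral
\be
F(w)=-iw\int e^{iw\tau}da(\tau)=1-iw\int e^{iw\tau}db(\tau). \label{Fb}
\ee
We now let $\tau$ denote the observer's time counted from the first light, and absorb the factor $1/D_S$ into $\phi$.
An undistorted wave traveling with the first light would be $S(\tau)$.
By Eq.~(\ref{Fb}), the actual wave is
\be
\phi(\tau)=S(\tau)+\int\dot S(\tau-\tau')\,db(\tau'). \label{phi}
\ee
A ramp $S=\tau\,\Theta(\tau)$ is observed as $\tau+b(\tau)$ for $\tau\ge0$, so it appears ahead of the light by exactly $b(\tau)$.
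We call $b$ the \emph{lead}.
The theorem of \citet{Suyama2020} is the statement that $b=0$ for $\tau<0$.

Our main result consists of two statements.
First, for every lens in our class,
\be
b(\tau)\ \mbox{is non-decreasing}. \label{mono}
\ee
Second, for every lens of mass $M$ and all $\tau\ge0$,
\be
0\le b(\tau)\le b_*(\tau)\equiv\frac{1+\ln\Lambda(\tau)}{2}, \label{upper}
\ee
where $\Lambda(\tau)\ge1$ is defined by
\be
\Lambda-1-\ln\Lambda=2\tau. \label{Lambda}
\ee

To prove (\ref{mono}), suppose first that $\psi$ is smooth.
By Sard's theorem, almost every $\tau>0$ is a regular value of $T-T_1$.
The region $\Omega=\{T-T_1\le\tau\}$ is then bounded by finitely many smooth closed curves, of total length $L$.
The coarea formula and Gauss's theorem give
\begin{align}
\oint\frac{dl}{|\nabla T|}&=2\pi\dot a,\\
\oint|\nabla T|\,dl&=\int_\Omega\nabla^2T\,d^2x=4\pi a\,(1-\bar\kappa),
\end{align}
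where $\bar\kappa(\tau)$ is the mean convergence in $\Omega$.
The second line shows that $\bar\kappa<1$.
By the Cauchy--Schwarz inequality, the product of the two contour integrals is at least $L^2$.
By the isoperimetric inequality, which holds for any number of components and holes, $L^2\ge4\pi\,{\rm Area}(\Omega)=8\pi^2a$.
Therefore
\be
\dot a(\tau)\ge\frac{1}{1-\bar\kappa(\tau)}\ge1. \label{iso}
\ee
Since $a$ is non-decreasing, its increment is at least the integral of $\dot a$.
Thus
\be
a(\tau_2)-a(\tau_1)\ge\tau_2-\tau_1\qquad(\tau_2>\tau_1\ge0). \label{incr}
\ee
Together with $b(0)=a(0)\ge0$, this is (\ref{mono}).
The argument adapts the level-set method for elliptic equations of \citet{Talenti1976}.

If $\psi$ is not smooth, we convolve it with a smooth, non-negative, radial kernel of unit integral and width $\epsilon$.
Because $\psi$ is subharmonic, the smoothed potential has non-negative convergence and decreases to $\psi$ as $\epsilon\to0$.
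The smoothed delay $T_\epsilon$ therefore increases to $T$, and $\min T_\epsilon\le T_1$.
For each level $C$, the bounded sets $\{T_\epsilon\le C\}$ shrink to $\{T\le C\}$, so their areas converge.
Applying Eq.~(\ref{incr}) to $T_\epsilon$ at the levels $T_1+\tau_1$ and $T_1+\tau_2$ and taking the limit proves (\ref{mono}) in general.

We turn to the upper bound in Eq.~(\ref{upper}).
No path is faster than the first light, so $\psi+T_1\le x^2/2$ everywhere.
In particular, $\psi+T_1\le1/2$ on the circle $x=1$.
For any $\epsilon>0$, the function $\psi+T_1-(1+\epsilon)\ln x$ is subharmonic in $x>1$, and by Eq.~(\ref{finite}) it tends to $-\infty$ at infinity.
By the maximum principle it is at most $1/2$ throughout $x\ge1$.
Letting $\epsilon\to0$, we find
\be
T(\vec x)-T_1\ge\frac{x^2-1-\ln x^2}{2}\qquad(x\ge1). \label{BW}
\ee
This is a form of the Bernstein--Walsh estimate of potential theory \citep{Saff1997}.
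The right-hand side increases with $x$, so the region $\{T-T_1\le\tau\}$ lies in the disc $x^2\le\Lambda(\tau)$.
Hence $b\le\Lambda/2-\tau=b_*$, which completes the proof.

These results constrain every waveform.
Let $S$ be continuous and piecewise smooth, with $S=0$ for $\tau\le0$.
Since $db$ is a non-negative measure, Eqs.~(\ref{phi}) and (\ref{upper}) give
\be
|\phi(\tau)-S(\tau)|\le b_*(\tau)\sup_{\tau'\le\tau}|\dot S(\tau')| \label{any}
\ee
for any lens of mass $M$, where $b_*=0$ for $\tau<0$.
Lensing thus changes the wave by no more than its largest slope times $b_*$.
Equation (\ref{Lambda}) and $e^y\ge1+y+y^2/2$ with $y=2\sqrt\tau$ imply $\Lambda\le1+2\sqrt\tau+2\tau$.
In physical units, the lead at a time $t$ after the first light is therefore at most
\be
2GM\left[1+\ln\left(1+\sqrt{\frac{t}{GM}}+\frac{t}{2GM}\right)\right]. \label{phys}
\ee
For $M=10^4M_\odot$ and $t=100\,$s, this is less than $0.8\,$s.

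Equations (\ref{phi}) and (\ref{mono}) also show that $\phi\ge S$ for as long as $S$ has not decreased.
In particular, the response to a unit step is $\dot a$, which is at least unity at all times after the first light.
If the first image is unique and non-degenerate, with magnification $\mu_1$, then $\dot a(0^+)=\sqrt{\mu_1}$.
The limit $\tau\to0^+$ thus reproduces the theorem of \citet{Schneider1984} that $\mu_1\ge1$.
Equation (\ref{iso}) extends that theorem to the whole diffraction tail, including the later images.

The sign of the density is essential here.
A uniform sheet with $\kappa<0$ is causal, but it has $\dot a=1/(1-\kappa)<1$.
For smooth lenses with underdense regions, the first inequality in Eq.~(\ref{iso}) remains valid.

\subsection{Phase of the lensed GWs}\label{sec:phase}
In this subsection, we derive bounds at real frequencies for lenses of mass $M$.
The quantity studied by \citet{Takahashi2017} is the phase advance
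\be
\Delta_p(w)=-\frac{\arg F(w)}{w},
\ee
where the argument is continued from $F(0)=1$.

We begin with averages over frequency.
At large $x$ we have $T=x^2/2-\ln x+O(x^{-1})$ and $\partial_xT=x-x^{-1}+O(x^{-2})$.
The exterior of a large disc therefore contributes $1+1/(2\tau)+O(\tau^{-3/2})$ to $\dot a$ at late times, while the disc has finite area.
Thus $db$ differs from $\Theta(\tau)d\tau/[2(1+\tau)]$ by a finite measure, and Eq.~(\ref{Fb}) extends to real $w>0$:
\be
H(w)\equiv-\frac{{\rm Im}\,F}{w}=|F|\,\frac{\sin(w\Delta_p)}{w}=\int\cos(w\tau)\,db(\tau).
\ee
The partial integrals over $\tau$ are bounded by a constant times $1+|\ln w|$.
We may therefore exchange the order of integration below, and (\ref{mono}) gives
\be
\int_0^W\!\left(1-\frac wW\right)H\,dw=\int\frac{1-\cos W\tau}{W\tau^2}\,db>0 \label{fejer}
\ee
for every $W>0$.
In this averaged sense, every lens advances the phase.
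The sum rule of \citet{Tanaka2023}, $\frac2\pi\int_0^\infty H\,dw=\sqrt{\mu_1}-1$, involves all frequencies, whereas Eq.~(\ref{fejer}) constrains a finite band.

For a Lorentzian weight of any width $s>0$, we obtain in the same way
\be
\frac2\pi\int_0^\infty\frac{s^2H\,dw}{s^2+w^2}=s^2\!\int_0^\infty\! b\,e^{-s\tau}d\tau=F(is)-1. \label{lorentz}
\ee
By Eq.~(\ref{upper}), this average is positive and is largest when $b=b_*$.
Its maximum is evaluated in Section~\ref{sec:example}.

We next consider a single frequency.
We will show that every lens of mass $M$ satisfies
\be
\Delta_p(w)\le\frac12\left(\ln\frac2w+1-\gamma_E\right)+8w\qquad(0<w\le0.1), \label{phase}
\ee
where $\gamma_E$ is Euler's constant.
The lens may be much larger than the Fresnel scale, so an expansion in its moments is not available.
We need instead an error bound for the Born approximation that is independent of the lens.

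Let $v=wx^2/2$, let an overbar denote the average over the polar angle $\varphi$, and define
\be
\langle f\rangle=-i\int_0^\infty e^{iv}\,\bar f(v)\,dv,
\ee
with a convergence factor $e^{-\epsilon v}$ understood.
Then $\langle1\rangle=1$ and $F=e^{-iwT_1}\langle e^{-iw\psi}\rangle$.
This regularization agrees with the limit ${\rm Im}\,w\to0$ in Eq.~(\ref{F}), as integration by parts at large $x$ shows.
We split the potential as
\be
\psi=\psi_0+p(v)+h(v,\varphi),
\ee
where $\psi_0$ is the value of $\bar\psi$ at $v=1$ and $\bar h=0$.
Since $\bar\psi=\int\ln\max(x,z)\,dm$, we have
\be
p(1)=0,\qquad p'=\frac{m(v)}{2v},\qquad|p|\le\frac{|\ln v|}{2}, \label{p}
\ee
where the enclosed mass fraction $m(v)$ is non-decreasing and lies in $[0,1]$.
With $R=e^{-iwp}-1+iwp$ and $q=\overline{e^{-iwh}}-1$, the amplification factor is exactly
\begin{align}
F&=e^{-iw(T_1+\psi_0)}(1+\zeta),\nonumber\\
\zeta&=-iw\langle p\rangle+\langle R\rangle+\langle e^{-iwp}q\rangle. \label{zeta}
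\end{align}
We estimate the three terms of $\zeta$ in turn.

In $\langle p\rangle$, the range $v<1$ contributes at most $1/2$ in modulus.
After an integration by parts, the range $v>1$ contributes
\be
\frac12\int dm(\vec z)\int_{\max(1,v_z)}^\infty\frac{e^{iv}}{v}\,dv,\qquad v_z=\frac{wz^2}{2}.
\ee
Rotating the contour shows that $|\int_y^\infty e^{iv}dv/v|\le1/y$.
Hence $|\langle p\rangle|\le1$.

In $\langle R\rangle$, the range $v<1$ contributes at most $w^2/4$, because $|R|\le w^2(\ln v)^2/8$.
For $v>1$ we integrate by parts twice.
Both $R$ and $R'=-iwp'(e^{-iwp}-1)$ vanish at $v=1$, so this contribution is bounded by the total variation of $R'$.
By Eq.~(\ref{p}), the variation is at most
\be
w^2\!\int_1^\infty\!\left[\frac{\ln v}{2}\left(\frac{dm(v)}{2v}+\frac{dv}{2v^2}\right)+\frac{dv}{4v^2}\right]\le\left(\frac{1}{4e}+\frac12\right)w^2.
\ee
Hence $|\langle R\rangle|\le w^2$.

For the last term, note that a unit point mass at $\vec z\ne0$ has
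\be
h=-\sum_{k\ge1}\frac{\varrho^k}{k}\cos k(\varphi-\varphi_z),\qquad\varrho=\min\left(\frac xz,\frac zx\right),
\ee
while one at the origin has $h=0$.
Let $\|\cdot\|$ be the root mean square over $\varphi$.
Parseval's identity gives $\|h\|\le\pi/\sqrt{12}$ and $\|x\partial_xh\|=\varrho/\sqrt{2(1-\varrho^2)}$.
Thus
\be
\|h\|\le\frac{\pi}{\sqrt{12}},\qquad\int_0^\infty\|\partial_xh\|\,dx\le\frac{\pi}{\sqrt2},
\ee
and by Minkowski's inequality both bounds hold for any $dm$.
Since $\bar h=0$, we have $\partial_xq=-iw\,\overline{(e^{-iwh}-1)\partial_xh}$, so $|\partial_xq|\le w^2\|h\|\,\|\partial_xh\|$.
The total variation of $q$ is therefore at most $\pi^2w^2/\sqrt{24}$.
Also, $q$ vanishes as $v\to0$ and $v\to\infty$, because $\|h\|$ does.
It follows that
\be
\langle e^{-iwp}q\rangle=\int_0^\infty J\,dq,\qquad J(v)=-i\int_v^\infty e^{i[u-wp(u)]}du.
\ee
For $v\ge1$, two integrations by parts give
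\be
|J|\le1+w|p'(v)|+\int_v^\infty\!\left(w|dp'|+w^2p'^2du\right)\le1+\frac{3w}{2}+\frac{w^2}{4}.
\ee
For $v<1$, the bound increases by at most one.
So $|J|\le2.2$ when $w\le0.1$, and $|\langle e^{-iwp}q\rangle|\le4.5w^2$.

Altogether, $|\zeta+iw\langle p\rangle|\le5.5w^2$ and $|\zeta|\le1.55w$.
The latter implies $|\ln(1+\zeta)-\zeta|\le|\zeta|^2/[2(1-|\zeta|)]\le1.5w^2$.
Equation (\ref{zeta}) then gives
\be
\big|\ln F+iw\left(T_1+\langle\psi\rangle\right)\big|\le7w^2\qquad(0<w\le0.1), \label{born}
\ee
on the branch that is continuous in $w$ and vanishes as $w\to0$.

It remains to maximize the Born term.
An integration by parts gives ${\rm Re}\langle\ln|\vec x-\vec z|\rangle=\ln z-\frac12{\rm Ci}(v_z)$, where ${\rm Ci}$ is the cosine integral.
In terms of the increasing function
\be
{\rm Cin}(v)=\int_0^v\frac{1-\cos u}{u}\,du=\gamma_E+\ln v-{\rm Ci}(v),
\ee
this reads
\be
{\rm Re}\langle\psi\rangle=\frac12\left[\ln\frac2w-\gamma_E+\int{\rm Cin}(v_z)\,dm\right]. \label{re}
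\ee
The minimum $T_1$ cannot exceed the average of $T$ over the circle $x=1$, so
\be
T_1\le\frac12-\int\ln\max(1,z)\,dm. \label{T1}
\ee
Finally, for all $z$,
\be
{\rm Cin}(v_z)-2\ln\max(1,z)\le{\rm Cin}(w/2)\le\frac{w^2}{16}. \label{cin}
\ee
For $z\le1$, the first inequality follows from monotonicity.
For $z>1$, it is equivalent to ${\rm Ci}(v_z)\ge{\rm Ci}(w/2)$.
This holds because ${\rm Ci}$ increases on $(0,\pi/2)$ and is at least $-2/\pi$ beyond, whereas ${\rm Ci}(w/2)<-2$.
Combining Eq.~(\ref{born}) with Eqs.~(\ref{re})--(\ref{cin}) proves Eq.~(\ref{phase}).

A point mass on the line of sight has $T_1=1/2$ and $v_z=0$, so it attains Eq.~(\ref{phase}) up to terms of order $w$.
The logarithmic advance of a point mass \citep{Takahashi2017, Ezquiaga2020} also appears in the Born expansion for lenses that lie well within the Fresnel scale \citep{Tanaka2026}.
Equation (\ref{phase}) shows that no arrangement of the same mass in the lens plane exceeds the aligned point-mass value by more than $O(w)$.
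The group advance is $d(w\Delta_p)/dw$, so the same bound applies to its mean over $(0,w)$.

\section{Examples of lensed waveforms that attain the bounds}\label{sec:example}
In this section, we show that the bounds of Section~\ref{sec:thin} cannot be improved.
Consider a disc with $\kappa=1$ and radius $x=1$, centered on the line of sight.
It has mass $M$, and its potential is
\be
\psi=\begin{cases}(x^2-1)/2&(x\le1)\\ \ln x&(x>1).\end{cases}
\ee
The delay is constant on the disc, and Eq.~(\ref{BW}) is an equality outside it.
Hence $b=b_*$ at all times, and a ramp gives equality in Eq.~(\ref{any}).
The response to a unit step is
\be
\phi(\tau)=\frac12\delta(\tau)+\frac{\Lambda(\tau)}{\Lambda(\tau)-1}\,\Theta(\tau).
\ee
Since $\bar\kappa=1/\Lambda$, the first inequality in Eq.~(\ref{iso}) is saturated as well.

Substituting $a=\Lambda/2$ into Eq.~(\ref{Fb}), we obtain the amplification factor of the disc,
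\begin{align}
F_*(w)&=\nu+\nu\int_1^\infty e^{-\nu(\Lambda-1-\ln\Lambda)}d\Lambda\nonumber\\
&=\nu+e^\nu\nu^{-\nu}\,\Gamma(1+\nu,\nu),\qquad\nu=-\frac{iw}{2},
\end{align}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.
By Eq.~(\ref{lorentz}), every lens of mass $M$ obeys
\be
1<F(is)\le F_*(is)\qquad(s>0).
\ee
An exponentially growing signal $e^{s\tau}$ is thus always advanced, by at most $s^{-1}\ln F_*(is)$.

At large real $w$, the stationary endpoint $\Lambda=1$ gives $F_*=-iw/2+O(w^{1/2})$.
The phase of the disc then leads by a quarter of a period, twice the limiting value for an aligned point mass.
The lead of about a tenth of a period found for point masses \citep{Takahashi2017, Ezquiaga2020} is therefore not a bound for general lenses.

For the opposite extreme, spread the mass uniformly over a circle of radius $x_0\ge1$ around the line of sight.
The potential is constant inside the circle, and $T$ increases outside it.
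Hence $b=0$ and $\phi=S$ until $\tau=x_0^2/2$, which can be made arbitrarily late.

To obtain intermediate values, place a fraction $\alpha$ of the mass in a centered disc with $\kappa=1$ and the rest on a sufficiently large circle.
At a given time $\tau$, the lead is then $\alpha\,b_*(\tau/\alpha)$.
This varies continuously from $0$ to $b_*(\tau)$ as $\alpha$ goes from $0$ to $1$.
The set of leads that lenses of mass $M$ can produce at time $\tau$ is therefore exactly the interval in Eq.~(\ref{upper}).

\section{Summary}
Earlier work established that lensed GWs vanish before the first light, and that their features can nevertheless appear early.
We have used the positivity of the lens density to bound the waveform after the first light.
For a three-dimensional lens, the Green function obeys Eq.~(\ref{thick}), and every signal begins together with the light.
For a thin lens, the apparent lead never decreases with time, which extends the magnification theorem of geometrical optics to wave optics.
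For a thin lens of mass $M$, the lead can take exactly the values in Eq.~(\ref{upper}), and the phase advance obeys Eq.~(\ref{phase}).

All of these results concern scalar waves in a static weak field.
The bounds in terms of $M$ and the monotonicity of the lead have been proved for a single lens plane, and we do not claim them for thick lenses.
Within that setting, an observed lead gives a lower limit on the lens mass that does not depend on the profile.
Conversely, an upper limit on the mass fixes the largest lead that lensing can contribute to a multimessenger measurement of the speed of GWs.

\end{document}
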